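\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HS}{\mathsf{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Twisted Hochschild cohomology and canonical covers]{Twisted Hochschild cohomology, canonical covers and piecewise hereditary algebras}
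\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E40, 16E35, 18G80, 16G20, 14F08}
\keywords{Hochschild cohomology, Serre functor, cyclic group action, Coxeter transformation, weighted projective line}

\begin{abstract}
For a smooth and proper dg algebra, we consider the Hochschild cohomology with coefficients in all powers of the Serre bimodule, and its conjugation by that bimodule. We prove that a shifted Serre functor of finite order always generates a cyclic group action, whose equivariant category is Calabi-Yau if the order is invertible in the field. Over an algebraically closed field of characteristic zero, we determine exactly when two connected piecewise hereditary algebras have isomorphic twisted cohomology algebras. This answers, for these algebras, a question of Armenta on the completeness of this derived invariant.
\end{abstract}

\maketitle

\tableofcontents

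\section{Introduction}

The Hochschild cohomology of a smooth projective variety and its canonical ring are two pieces of one bigraded algebra, which is a derived invariant \cite{Orl}. This algebra is formed by the Hochschild cohomology with coefficients in all powers of the Serre functor. It makes sense for any smooth and proper dg category, and is also known as the Hochschild-Serre cohomology; see \cite{BFK}.

For a finite dimensional algebra $A$ of finite global dimension, it is customary to replace the Serre bimodule $DA$ by the Auslander-Reiten translation $\tau=DA[-1]$. One obtains the \emph{twisted Hochschild cohomology}
$$\HS(A)=\bigoplus_{i,m\in\ZZ}\HH^i(A,\tau^{m}),$$
where $\tau^m$ is the derived tensor power. Armenta observes that the Coxeter automorphism is invisible on the untwisted part $m=0$. In \cite[Question 9.1]{Arm}, he proposes to study $\HS(A)$ with its cup product and its equivariant structure, and asks whether it is a complete derived invariant for interesting classes of algebras.

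We are also concerned with a second problem. A variety with a torsion canonical bundle has a canonical cover, whose canonical bundle is trivial. To imitate this for a category with a Serre functor $S$ satisfying $(S[-d])^\ell\simeq {\rm Id}$, one needs $S[-d]$ to generate an action of the cyclic group $C_\ell$. For an arbitrary autoequivalence of finite order, there is an obstruction in a third cohomology group, and it does not always vanish; see \cite{BO, BP}. For this reason, the action is included in the definition of an Enriques category in \cite{BP}. We show that the obstruction always vanishes for a shifted Serre functor.

Both problems are governed by the conjugation with the Serre bimodule on the twisted cohomology. We now state the results.

Let $k$ be a field and $D=\Hom_k(-,k)$. For a smooth and proper dg algebra $A$, we set $\nu=DA$. Then $S=-\otimes^{\mathbb L}_A\nu$ is the Serre functor of the perfect derived category $\per A$. Our first theorem combines Theorem \ref{thm:cover} and Proposition \ref{prop:parity}.

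\vskip 5pt

\noindent {\bf Theorem A}. \emph{Let $A$ be a nonzero smooth and proper dg algebra, and let $\ell\geq 1$.
\begin{enumerate}
\item Assume that $\nu^{\ell}\simeq A[d\ell]$ in the derived category of bimodules. Then $C_\ell$ acts on $\per A$ by triangle autoequivalences, with a generator acting by $S[-d]$. If $\ell$ is invertible in $k$, the equivariant category $(\per A)^{C_\ell}$ is $d$-Calabi-Yau.
\item Assume that $\nu^{\ell}\simeq A[s]$ and ${\rm char}\,k\neq 2$. Then $s(\ell-1)$ is even.
\end{enumerate}}

\vskip 5pt

The action in (1) lifts to the dg level if the negative Hochschild cohomology vanishes; see Remark \ref{rem:dg}. In particular, the existence of the action is then automatic in the definition of an Enriques category. By (2), an even power of the Serre bimodule is never an odd shift, unless the characteristic is two.

Assume now that $k$ is algebraically closed of characteristic zero. An algebra is \emph{piecewise hereditary} if its bounded derived category is triangle equivalent to that of a hereditary abelian category. By \cite{Hap01}, a connected such algebra is derived equivalent to the path algebra of an acyclic quiver or to a canonical algebra. Our second theorem, proved in Section 7, settles the completeness question for this class.

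\vskip 5pt

\noindent {\bf Theorem B}. \emph{Let $A$ and $B$ be connected piecewise hereditary algebras. Then $\HS(A)$ and $\HS(B)$ are isomorphic as bigraded algebras if and only if one of the following conditions holds:
\begin{enumerate}
\item $A$ and $B$ are derived equivalent;
\item both are derived equivalent to canonical algebras of weight type $(2,2,2,2)$;
\item both are derived equivalent to path algebras of wild quivers, and their Coxeter transformations are similar over $\mathbb{Q}$.
\end{enumerate}}

\vskip 5pt

So the invariant is complete for Dynkin and Euclidean quivers, and for all canonical algebras outside the type $(2,2,2,2)$. It loses the parameter of that type. For wild quivers, it retains precisely the rational similarity class of the Coxeter transformation, and arbitrarily many derived equivalence classes may share it; see Example \ref{exm:wild}. Adding the equivariant structure changes nothing, since we show that the cup product determines the conjugation. We stress that Theorem B compares piecewise hereditary algebras with each other. We do not know whether $\HS$ recognizes them among all algebras.

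The main tool is that the conjugation has order dividing $m-1$ on the part of twist $m$, for $m\neq 1$. This comes from the rotation of cyclic tensor powers, for which we use the formalism of \cite{PS}. Such rotations are familiar: they underlie the cyclic invariance condition for roots of the inverse dualizing bimodule in \cite{Han}, and reflect the circle action that produces the Serre automorphism in \cite{Lur}. Our formula for the character of the conjugation extends the trace formula of \cite{Hap97}; compare \cite{Lun}. For wild quivers, the center and the Hochschild cohomology of the preprojective algebra are known from \cite{CBEG, EE}. Here we need the whole centralizer of the path algebra, which we treat using \cite{CB}. The study of wild canonical algebras through their canonical rings goes back to \cite{Len}.

Here is the plan. Section 2 contains the general properties of the twisted cohomology, and Section 3 deduces Theorem A. In Section 4, we express the conjugation in terms of the Coxeter transformation. Weighted projective lines are treated in Section 5 and wild quivers in Section 6. We assemble the proof of Theorem B in Section 7. Two elementary lemmas are postponed to Appendix A.

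\section{The twisted cohomology and the conjugation}

In this section, we define the twisted cohomology algebra and its conjugation. We prove a commutation rule, a periodicity property and a duality.

Throughout, $k$ is a field and $A$ is a nonzero smooth and proper dg $k$-algebra.

\subsection{Bimodules and cyclic tensor products}

Let $A^e$ be the enveloping algebra. The category $\mathcal{D}=\per A^e$ consists of the bimodules with finite dimensional total cohomology. It is monoidal under the derived tensor product over $A$, which we write as $\otimes$. We set $\Hom^i(X,Y)=\Hom_\mathcal{D}(X,Y[i])$, and work with morphisms of all degrees under the Koszul sign rule. Thus
\begin{align}\label{equ:interchange}
f\otimes g=(f\otimes 1)\circ(1\otimes g)=(-1)^{|f||g|}(1\otimes g)\circ (f\otimes 1).
\end{align}
For $X\in\mathcal{D}$, let $\langle X\rangle$ be the graded vector space $H^\bullet(A\otimes^{\mathbb L}_{A^e}X)$.

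We need four well-known facts; see \cite{Shk} for the first two and \cite{PS} for the third.
\begin{enumerate}
\item[(F1)] The bimodule $\nu=DA$ is invertible, with inverse $A^!=\RHom_{A^e}(A,A^e)$.
\item[(F2)] The functor $X\mapsto \nu\otimes X\otimes \nu$ is a Serre functor of $\mathcal{D}$.
\item[(F3)] Switching the factors gives isomorphisms $t_{X,Y}\colon \langle X\otimes Y\rangle\rightarrow \langle Y\otimes X\rangle$, natural for morphisms of all degrees. They satisfy $t_{X,A}=1=t_{A,X}$ and
$$t_{X\otimes Y,Z}=t_{Y,Z\otimes X}\circ t_{X,Y\otimes Z}.$$
\item[(F4)] There is an element $\eta\in\langle A^!\rangle$ of degree zero such that, for each $X$, the map $f\mapsto \langle 1\otimes f\rangle(\eta)$ is an isomorphism $\Hom^\bullet(A,X)\rightarrow \langle A^!\otimes X\rangle$.
\end{enumerate}
The last one is the natural isomorphism $\RHom_{A^e}(A,X)\simeq A^!\otimes^{\mathbb L}_{A^e}X$, combined with the Yoneda lemma.

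\subsection{The conjugation}

We fix an integer $d$ and set $\sigma=\nu[-d]$. As $\sigma$ is invertible, its powers form a strong monoidal functor $m\mapsto\sigma^m$ from the discrete monoidal category $\ZZ$ to $\mathcal{D}$. The structure isomorphisms $\sigma^m\otimes\sigma^n\simeq\sigma^{m+n}$ are associative, and will be treated as identifications.

\begin{defn}
The \emph{twisted cohomology} of $A$ is the bigraded algebra $\HS_d(A)$ with components
$$\HS^{i,m}=\Hom^i(A,\sigma^m)$$
and product $f\cdot g=f\otimes g$. Its \emph{conjugation} is the algebra automorphism $c$ given by $c(f)=1_\sigma\otimes f\otimes 1_{\sigma^{-1}}$. \hfill $\square$
\end{defn}

The algebra $\HS(A)$ of the introduction is $\HS_1(A)$. By the definition of $c$, we have
\begin{align}\label{equ:conj}
1_{\sigma^a}\otimes f=c^a(f)\otimes 1_{\sigma^a}\quad \mbox{for all } a\in \ZZ.
\end{align}

\begin{lem}\label{lem:comm}
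For $f\in \HS^{i,m}$ and $g\in\HS^{j,n}$, we have
$$g\cdot f=(-1)^{ij}f\cdot c^{-m}(g).$$
\end{lem}

\begin{proof}
By (\ref{equ:interchange}) and (\ref{equ:conj}), we compute
$$g\cdot f=(g\otimes 1_{\sigma^m})\circ f=(1_{\sigma^m}\otimes c^{-m}(g))\circ f=(-1)^{ij}f\otimes c^{-m}(g). \qedhere$$
\end{proof}

For $r\in\ZZ$, the \emph{rotation} of $\langle\sigma^r\rangle$ is the automorphism $\rho=t_{\sigma,\sigma^{r-1}}$. By (F3), the map $a\mapsto t_{\sigma^a,\sigma^{r-a}}$ is a group homomorphism from $\ZZ$ to the automorphisms of $\langle\sigma^r\rangle$. Hence
\begin{align}\label{equ:rho}
\rho^a=t_{\sigma^a,\sigma^{r-a}} \quad\mbox{and}\quad \rho^r=t_{\sigma^r,A}=1.
\end{align}

The next proposition is where the choice of the Serre bimodule, rather than an arbitrary invertible one, is essential.

\begin{prop}\label{prop:period}
There are isomorphisms $\iota\colon \HS^{i,m}\rightarrow\langle\sigma^{m-1}\rangle^{i-d}$ with $\iota\circ c=\rho^{-1}\circ\iota$. In particular, $c^{m-1}$ is the identity on $\HS^{\bullet,m}$.
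\end{prop}

\begin{proof}
By (F1), we have $\sigma^{-1}\simeq A^![d]$. So (F4) provides an element $\eta\in\langle\sigma^{-1}\rangle$ of degree $-d$ such that $\iota(f)=\langle 1_{\sigma^{-1}}\otimes f\rangle(\eta)$ defines the required isomorphisms. Using the naturality of $t$, the equality $t_{\sigma^{-1},A}=1$ and (\ref{equ:conj}), we obtain
$$\rho^{-1}\iota(f)=t_{\sigma^{-1},\sigma^m}\langle 1_{\sigma^{-1}}\otimes f\rangle(\eta)=\langle f\otimes 1_{\sigma^{-1}}\rangle(\eta)=\langle 1_{\sigma^{-1}}\otimes c(f)\rangle(\eta)=\iota(c(f)).$$
The last assertion follows from (\ref{equ:rho}) with $r=m-1$.
\end{proof}

\subsection{The duality}

We will see that $\HS_d(A)$ is a graded Frobenius algebra, whose Nakayama automorphism is the conjugation up to signs and inversion.

\begin{prop}\label{prop:frob}
There is a linear form $\varepsilon\colon \HS^{2d,2}\rightarrow k$ such that the pairings
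$$b\colon \HS^{2d-i,2-m}\times\HS^{i,m}\longrightarrow k,\quad b(g,f)=\varepsilon(g\cdot f)$$
are perfect. For such $g$ and $f$, we have
\begin{align}\label{equ:nak}
g\cdot f=(-1)^i f\cdot c^{-1}(g).
\end{align}
Consequently, any isomorphism $\HS_d(A)\rightarrow\HS_d(B)$ of bigraded algebras commutes with the conjugations.
\end{prop}

\begin{proof}
By (F2), the Serre functor of $\mathcal{D}$ sends $A$ to $\sigma^2[2d]$. Let $\varepsilon$ be the trace form of Serre duality at $A$. Then composition followed by $\varepsilon$ is a perfect pairing between $\Hom^{2d-i}(\sigma^m,\sigma^2)$ and $\Hom^i(A,\sigma^m)$. The map $g\mapsto g\otimes 1_{\sigma^m}$ identifies $\HS^{2d-i,2-m}$ with the first of these spaces, and $(g\otimes 1_{\sigma^m})\circ f=g\cdot f$. So $b$ is perfect.

Since $g$ has twist $2-m$, Proposition \ref{prop:period} gives $c^{1-m}(g)=g$. Thus $c^{-m}(g)=c^{-1}(g)$, and (\ref{equ:nak}) follows from Lemma \ref{lem:comm}. Finally, as the pairings are perfect, $c^{-1}(g)$ is the only element of the same bidegree as $g$ that satisfies (\ref{equ:nak}) for all $f$. Hence it is determined by the bigraded algebra.
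\end{proof}

\section{Cyclic actions and canonical covers}

In this section, we prove Theorem A. The point is that the conjugation acts on an invertible element with two coprime periods.

We keep the notation of Section 2.

\subsection{Invertible elements}

\begin{lem}\label{lem:unit}
Let $u\in\HS^{i,\ell}$ be an isomorphism $A\rightarrow\sigma^\ell[i]$. Then $c(u)=(-1)^iu$, and $(-1)^{i(\ell-1)}=1$ in $k$.
\end{lem}

\begin{proof}
Left multiplication by $u$ is bijective, because $u\cdot x=(u\otimes 1)\circ x$. Lemma \ref{lem:comm} gives $u\cdot u=(-1)^iu\cdot c^{-\ell}(u)$, and hence $c^{-\ell}(u)=(-1)^iu$. On the other hand, we have $c^{\ell-1}(u)=u$ by Proposition \ref{prop:period}. These two equalities imply $c(u)=(-1)^iu$. Substituting this into the second one and using $u\neq 0$, we obtain the last assertion.
\end{proof}

Taking $d=0$ and $i=-s$, we obtain part (2) of Theorem A.

\begin{prop}\label{prop:parity}
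Assume that ${\rm char}\,k\neq 2$ and that $\nu^\ell\simeq A[s]$ in $\mathcal{D}$. Then $s(\ell-1)$ is even. \hfill $\square$
\end{prop}

\subsection{The canonical cover}

Let $F$ be an autoequivalence of a category, and $w\colon F^\ell\rightarrow{\rm Id}$ a natural isomorphism. Following \cite[Section 3]{CCR}, the pair $(F,w)$ is \emph{compatible} if $Fw=wF$. A compatible pair induces a $C_\ell$-action, in which the $a$-th power of the generator acts by $F^a$ for $0\leq a<\ell$. The structure isomorphisms of this action are identities or are induced by $w$; see \cite[Example 3.1 and Proposition 3.4]{CCR}.

An equivariant object for this action is an object $X$ with an isomorphism $\alpha\colon X\rightarrow FX$ satisfying $w_X\circ F^{\ell-1}(\alpha)\circ\cdots\circ F(\alpha)\circ\alpha=1_X$. For two equivariant objects $(X,\alpha)$ and $(Y,\beta)$, the generator acts on $\Hom(X,Y)$ by
\begin{align}\label{equ:action}
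f\longmapsto \beta^{-1}\circ F(f)\circ\alpha,
\end{align}
and the equivariant morphisms are the fixed points. If a finite group of invertible order acts on $\per A$ by triangle autoequivalences, the equivariant category is triangulated, and its shift is induced by that of $\per A$; see \cite[Section 6]{El}.

\begin{thm}\label{thm:cover}
Assume that $\sigma^\ell\simeq A$ in $\mathcal{D}$ for some $\ell\geq 1$. Then $C_\ell$ acts on $\per A$ by triangle autoequivalences, with a generator acting by $F=-\otimes\sigma$. If $\ell$ is invertible in $k$, then $(\per A)^{C_\ell}$ is $d$-Calabi-Yau.
\end{thm}

\begin{proof}
Choose an isomorphism $u\colon A\rightarrow\sigma^\ell$. By Lemma \ref{lem:unit} we have $c(u)=u$, which by (\ref{equ:conj}) means that
\begin{align}\label{equ:compatible}
1_\sigma\otimes u=u\otimes 1_\sigma.
\end{align}
Define an isomorphism $w\colon F^\ell\rightarrow {\rm Id}$ of triangle functors by $w_X=1_X\otimes u^{-1}$. Then (\ref{equ:compatible}) gives $Fw=wF$. So $(F,w)$ is compatible, and we have the action.

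Serre duality on $\per A$ is induced by the natural isomorphism of complexes $\RHom_A(Y,X\otimes\nu)\simeq D\RHom_A(X,Y)$. It yields linear forms $\Tr_X\colon\Hom^d(X,FX)\rightarrow k$ with the following two properties. The pairing $\Tr_X(g\circ f)$ between $g\in \Hom^{d-i}(Y,FX)$ and $f\in\Hom^i(X,Y)$ is perfect, and
\begin{align}\label{equ:serre}
\Tr_X(g\circ f)=(-1)^{|f||g|}\Tr_Y(F(f)\circ g).
\end{align}

Let $(X,\alpha)$ be an equivariant object. For $h\in\Hom^d(X,X)$, put $\theta_X(h)=\Tr_X(\alpha\circ h)$. We claim that $\theta_X$ is invariant under (\ref{equ:action}). Indeed, we have
$$\theta_X(\alpha^{-1}\circ F(h)\circ\alpha)=\Tr_X(F(h)\circ\alpha)=\Tr_{FX}(F(\alpha\circ h))=\Tr_X(\alpha\circ h).$$
The second equality is (\ref{equ:serre}) with $f=\alpha$ and $g=F(h)$. The third is (\ref{equ:serre}) with $f=\alpha\circ h$ and $g=1_{FX}$. In each case one of the two morphisms has degree zero, so there is no sign.

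Let $(Y,\beta)$ be a second equivariant object. Since $\alpha$ is invertible, the pairing
$$\Hom^{d-i}(Y,X)\times\Hom^i(X,Y)\longrightarrow k,\quad (g,f)\mapsto\theta_X(g\circ f)$$
is perfect. By the claim, it is $C_\ell$-invariant. As $\ell$ is invertible, it restricts to a perfect pairing between the fixed points, which are the morphism spaces of $(\per A)^{C_\ell}$. If $f$ is equivariant, then $F(f)\circ\alpha=\beta\circ f$, and (\ref{equ:serre}) gives
$$\theta_X(g\circ f)=(-1)^{|f||g|}\theta_Y(f\circ g).$$
So the forms $\theta_X$ define a $d$-Calabi-Yau structure.
\end{proof}

We call $(\per A)^{C_\ell}$ the \emph{canonical cover} of $\per A$.

\begin{rem}\label{rem:dg}
(1) Assume that $k$ is algebraically closed and $\HH^0(A)=k$. Then $u$ is unique up to a scalar, and every scalar is an $\ell$-th power. By \cite[Proposition 3.4]{CCR}, the action is independent of $u$ up to isomorphism.

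(2) Assume that $k$ contains a primitive $\ell$-th root of unity. The character group of $C_\ell$ acts on the canonical cover. By the duality theorem \cite[Theorem 4.2]{El}, the equivariant category of this dual action is $\per A$; see also \cite[Theorem 4.6]{CCR}. Thus $\per A$ is a cyclic quotient of a Calabi-Yau category.

(3) The identity (\ref{equ:compatible}) holds for bimodules. So the construction of the action gives a strong monoidal functor $C_\ell\rightarrow\mathcal{D}$. Assume that $\HH^i(A)=0$ for $i<0$. By \cite{Toe}, the $j$-th homotopy group of the space of Morita autoequivalences of $A$ is $\HH^{1-j}(A)$ for $j\geq 2$. Hence this space is the nerve of the groupoid of invertible objects in $\mathcal{D}$, and our monoidal functor is a homotopy coherent action on the dg category of perfect modules. \hfill $\square$
\end{rem}

\section{The conjugation and the Coxeter transformation}

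In this section, we compute the conjugation on the part of twist one, and its character on the other parts.

For the rest of the paper, $k$ is algebraically closed of characteristic zero, and $A$ is a finite dimensional algebra of finite global dimension. We take $d=1$, so that $\sigma=\tau$. By \cite{Ric}, a derived equivalence between such algebras yields a monoidal triangle equivalence between their derived categories of bimodules, which preserves $\nu$. So $\HS(A)$ is a derived invariant, and we may assume that $A$ is basic.

The \emph{Coxeter transformation} $\Phi=\Phi_A$ is the automorphism of $K_0(\per A)$ induced by $-\otimes\tau$. It preserves the Euler form, which is non-degenerate. Therefore $\Phi^{-1}$ is similar over $\mathbb{Q}$ to the transpose of $\Phi$, and thus to $\Phi$.

\begin{prop}\label{prop:twist-one}
We have $\HS^{i,1}=0$ for $i\neq 1$, and the action of $c$ on $\HS^{1,1}$ is similar over $k$ to $\Phi$. Consequently, if $\HS(A)\simeq\HS(B)$ as bigraded algebras, then $\Phi_A$ and $\Phi_B$ are similar over $\mathbb{Q}$.
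\end{prop}

\begin{proof}
By Proposition \ref{prop:period}, we have $\HS^{i,1}\simeq\HH_{1-i}(A)$, with $c$ corresponding to $\rho^{-1}$. Since $A$ has finite global dimension, $\HH_j(A)=0$ for $j\neq 0$, and the Hattori-Stallings rank is an isomorphism $K_0(\per A)\otimes_\ZZ k\rightarrow\HH_0(A)$; see \cite{Kel}. The rotation of $\langle A\rangle$ is the composite
$$\langle A\rangle\simeq\langle\tau\otimes\tau^{-1}\rangle\longrightarrow\langle\tau^{-1}\otimes\tau\rangle\simeq\langle A\rangle.$$
This is the trace of the identity of $\tau$ in the sense of \cite{PS}. Likewise, the rank of a perfect module $M$ is the trace of its identity, where $M$ is viewed as a $k$-$A$-bimodule. These traces are multiplicative under tensor products \cite[Section 7]{PS}. Hence $\rho$ sends the rank of $M$ to that of $M\otimes\tau$, that is, $\rho$ corresponds to $\Phi$.

The last assertion follows from Proposition \ref{prop:frob}, because rational matrices that are similar over $k$ are similar over $\mathbb{Q}$.
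\end{proof}

For $m=0$, the formula below is the one in \cite{Hap97}.

\begin{prop}\label{prop:char}
For $m\neq 1$ and $a\in\ZZ$, we have
$$\sum_{i\in\ZZ}(-1)^i\tr(c^a\mid\HS^{i,m})=-\tr\Phi^{\gcd(a,m-1)}.$$
\end{prop}

\begin{proof}
Put $r=|m-1|$ and $g=\gcd(a,r)$. By Proposition \ref{prop:period}, we have to show that the supertrace of $\rho^{-a}$ on $\langle\tau^{m-1}\rangle$ is $\tr\Phi^g$.

Let $P$ be a bounded complex of finitely generated projective bimodules representing $\tau$ if $m>1$, and $\tau^{-1}$ if $m<1$. Then $\langle\tau^{m-1}\rangle$ is the cohomology of the finite dimensional complex $C=A\otimes_{A^e}P^{\otimes r}$. The map $\rho^{-a}$ is induced by the cyclic permutation of the $r$ factors by $\pm a$ steps, with Koszul signs. Its supertrace may be computed on $C$, ignoring the differential.

Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents, and $E$ their span. As a graded bimodule, $P=A\otimes_EU\otimes_EA$ for a graded $E$-bimodule $U$. Set $W=A\otimes_EU$, and let $N_{st}$ be the superdimension of $e_sWe_t$. Since $e_sP=\bigoplus_te_sWe_t\otimes_ke_tA$, the matrix $N=(N_{st})$ represents $\Phi^{\pm1}$.

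We have $C=E\otimes_{E^e}W^{\otimes_Er}$. Choose a homogeneous basis of each $e_sWe_t$. Then $C$ has a basis of closed words of length $r$, which the cyclic permutation permutes up to signs. A word contributes to the supertrace exactly when it is the $(r/g)$-th power of a closed word $x$ of length $g$. On such a word, the permutation is a single cycle on the $r/g$ copies of $x$, so its Koszul sign is $(-1)^{|x|(r/g-1)}$. The word has degree $|x|r/g$. Hence it contributes $(-1)^{|x|}$. The sum over all $x$ is $\tr N^g=\tr\Phi^g$.
\end{proof}

\section{Weighted projective lines}

In this section, we study the twisted cohomology of canonical algebras. It determines the weighted projective line, except for one weight type.

\subsection{The canonical ring}

We fix our notation, referring to \cite{GL} for details. Take distinct points $\lambda_1,\dots,\lambda_t\in\mathbb{P}^1$, defined by linear forms $\ell_i\in k[U,V]$, and integers $p_i\geq 2$. Let $L$ be the abelian group generated by $\vec{c},\vec{x}_1,\dots,\vec{x}_t$ subject to $p_i\vec{x}_i=\vec{c}$. The algebra
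$$\mathsf{S}=k[U,V,X_1,\dots,X_t]/(X_i^{p_i}-\ell_i)_{1\leq i\leq t}$$
is $L$-graded, with $U$ and $V$ in degree $\vec{c}$ and $X_i$ in degree $\vec{x}_i$. Its nonzero homogeneous elements are not zero divisors. Each $\vec{x}\in L$ is uniquely of the form $l\vec{c}+\sum r_i\vec{x}_i$ with $0\leq r_i<p_i$, and then
\begin{align}\label{equ:normal}
\mathsf{S}_{\vec{x}}=X_1^{r_1}\cdots X_t^{r_t}\,k[U,V]_l.
\end{align}

Let $\mathbb{X}$ be the corresponding weighted projective line. We have $\Hom(\mathcal{O}(\vec{x}),\mathcal{O}(\vec{y}))=\mathsf{S}_{\vec{y}-\vec{x}}$. The bundle $T=\bigoplus_{0\leq\vec{x}\leq\vec{c}}\mathcal{O}(\vec{x})$ is tilting, and $A=\End(T)$ is the canonical algebra. By the uniqueness of Serre functors, the equivalence $\mathbf{D}^b({\rm coh}\,\mathbb{X})\simeq\per A$ identifies $-\otimes\tau$ with the twist by $\vec{\omega}=(t-2)\vec{c}-\sum\vec{x}_i$. The characteristic polynomial of $\Phi$ is
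\begin{align}\label{equ:coxpol}
(x-1)^2\prod_{i=1}^t\frac{x^{p_i}-1}{x-1};
\end{align}
see \cite{LP}. It determines the weights $p_i$ up to their order.

\begin{lem}\label{lem:can}
We have $\HS^{i,m}=0$ unless $0\leq i\leq 2$. Moreover, $\bigoplus_m\HS^{0,m}$ is isomorphic to $R=\bigoplus_m\mathsf{S}_{m\vec{\omega}}$ as a graded algebra.
\end{lem}

\begin{proof}
The cohomology of the bimodule $\tau^m$ in degree $j$ is $\Ext^j(T,T(m\vec{\omega}))$, which vanishes for $j<0$. So $\HS^{i,m}=0$ for $i<0$, and also for $i>2$ by Proposition \ref{prop:frob}. Furthermore, $\HS^{0,m}=\Hom_{A^e}(A,H^0(\tau^m))$. This is the space of morphisms $f\colon T\rightarrow T(m\vec{\omega})$ with $a(m\vec{\omega})\circ f=f\circ a$ for all $a\in\End(T)$.

Such a morphism commutes with the idempotents, so it is given on each summand $\mathcal{O}(\vec{x})$ by an element $f_{\vec{x}}\in\mathsf{S}_{m\vec{\omega}}$. It also commutes with a nonzero morphism $\mathcal{O}\rightarrow\mathcal{O}(\vec{x})$, which forces $f_{\vec{x}}=f_0$. Conversely, each element of $\mathsf{S}_{m\vec{\omega}}$ gives such a morphism. The product of $f\in\HS^{0,m}$ and $f'\in\HS^{0,n}$ corresponds to $f(n\vec{\omega})\circ f'$, that is, to the product in $\mathsf{S}$.
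\end{proof}

\begin{prop}\label{prop:can}
Let $A$ and $A'$ be the canonical algebras of $\mathbb{X}$ and $\mathbb{X}'$, and assume that $\HS(A)\simeq\HS(A')$. Then $\mathbb{X}$ and $\mathbb{X}'$ have the same weight type. If it is not $(2,2,2,2)$, then they are isomorphic.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{prop:twist-one} and (\ref{equ:coxpol}). Put $\delta=t-2-\sum 1/p_i$. If $\delta\leq 0$ and the type is not $(2,2,2,2)$, then $t\leq 3$, and the weights determine $\mathbb{X}$.

Assume that $\delta>0$. By Lemma \ref{lem:can}, it suffices to recover $\mathbb{X}$ from the graded algebra $R$. In the normal form of $m\vec{\omega}$, we have $r_i\equiv -m$ modulo $p_i$, while $l$ is negative for $m<0$ and tends to infinity with $m$. Let $p$ be the least common multiple of the weights. By (\ref{equ:normal}), the $p$-th Veronese subalgebra of $R$ is a Veronese subalgebra of $k[U,V]$. So ${\rm Proj}\,R=\mathbb{P}^1$.

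A closed point $\lambda$ corresponds to the prime ideal $\mathfrak{p}_\lambda$ whose homogeneous elements are those $z$ for which the binary form $z^p$ vanishes at $\lambda$. For $z=X_1^{r_1}\cdots X_t^{r_t}h$, we have $z^p=h^p\prod\ell_i^{r_ip/p_i}$. Thus $R_m\subseteq\mathfrak{p}_{\lambda_i}$ whenever $p_i$ does not divide $m$, and $R_m\not\subseteq\mathfrak{p}_{\lambda_i}$ for all large multiples $m$ of $p_i$. For any other point $\lambda$, we have $R_m\not\subseteq\mathfrak{p}_\lambda$ for all large $m$. So the weight of each closed point $\lambda$ is
$$\gcd\{m>0\mid R_m\not\subseteq\mathfrak{p}_\lambda\}.$$
Therefore $R$ determines $\mathbb{P}^1$ together with its weighted points.
\end{proof}

\subsection{The weight type $(2,2,2,2)$}

The weighted projective lines of this type form a one-parameter family, and non-isomorphic members are not derived equivalent; see \cite{LM}.

\begin{prop}\label{prop:tubular}
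All canonical algebras of weight type $(2,2,2,2)$ have isomorphic twisted cohomology algebras.
\end{prop}

\begin{proof}
Here $2\vec{\omega}=0$. By Lemma \ref{lem:can}, the element $1\in\mathsf{S}_{2\vec{\omega}}$ gives a morphism $u\colon A\rightarrow\tau^2$ in $\mathcal{D}$. It is an isomorphism, since it is one on the underlying complexes of right modules. We have $c(u)=u$ by Lemma \ref{lem:unit}, and so $u$ is central by Lemma \ref{lem:comm}. Multiplication by $u$ gives $\HS^{i,m}\simeq\HS^{i,m+2}$.

By Proposition \ref{prop:twist-one}, the part of twist one is $V_1=\HS^{1,1}$. In twist zero, we have $\HS^{0,0}=k$, and $\HS^{2,0}\simeq\HS^{2,2}$ is one dimensional by Proposition \ref{prop:frob}. The polynomial (\ref{equ:coxpol}) is $(x-1)^2(x+1)^4$, so $\tr\Phi=-2$. Proposition \ref{prop:char} gives $2-\dim\HS^{1,0}=2$, whence $\HS^{1,0}=0$.

Let $z\in\HS^{2,2}$ satisfy $\varepsilon(z)=1$. We have shown that
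$$\HS(A)=k[u^{\pm1}]\otimes_k(k\oplus V_1\oplus kz),$$
where $v\cdot v'=b(v,v')z$ for $v,v'\in V_1$, and $z$ annihilates $V_1$ and $z$ for degree reasons. So the algebra is determined by the bilinear space $(V_1,b)$. By (\ref{equ:nak}), the asymmetry of $b$ is $-c^{-1}$, which is similar to $-\Phi$. Since $\Phi^2=1$, the similarity class of $\Phi$ is determined by its characteristic polynomial. It is therefore the same for all members of the family. Now Lemma \ref{lemA:form} applies.
\end{proof}

\section{Wild quivers}

In this section, we show that the twisted cohomology of a wild quiver is concentrated in three degrees and is determined by the Coxeter transformation.

Let $Q$ be a finite connected acyclic quiver, which is neither Dynkin nor Euclidean, and let $A=kQ$.

\subsection{A vanishing result}

For $r\geq 0$, the bimodule $\tau^{-r}$ is concentrated in degree zero. It is the component $\Pi_r$ of the preprojective algebra
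$$\Pi=T_A\Ext^1_A(DA,A),$$
which is given by the double of $Q$ with the usual relations; see \cite{Rin98}. On left $A$-modules, $\Pi_1\otimes_A-$ is the inverse Auslander-Reiten translation. It sends an indecomposable module to an indecomposable module or to zero, and no indecomposable module is periodic under it; see \cite{Rin78}.

Denote by $(-,-)$ the symmetric bilinear form of $Q$, by $\epsilon_i$ the coordinate vectors, and put $p(\beta)=1-\frac12(\beta,\beta)$. We use three results on dimension vectors.
\begin{enumerate}
\item[(D1)] There is a vector $\alpha$ with positive integer coordinates such that $(\alpha,\epsilon_i)<0$ for all $i$.
\item[(D2)] Any such $\alpha$ is a root, and the representations of $Q$ of dimension vector $\alpha$ with endomorphism ring $k$ form a non-empty open set.
\item[(D3)] Let $\alpha$ be a positive root such that $p(\alpha)>\sum_jp(\beta_j)$ for each decomposition $\alpha=\sum_j\beta_j$ into at least two positive roots. Then the variety of $\Pi$-modules of dimension vector $\alpha$ is irreducible.
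\end{enumerate}
The first two are found in \cite{Kac}, and the third is part of \cite[Theorem 1.2]{CB}.

The following lemma strengthens the triviality of the center of $\Pi$ in \cite{CBEG}.

\begin{lem}\label{lem:centralizer}
Let $r>0$, and let $z\in\Pi_r$ commute with all elements of $A$. Then $z=0$.
\end{lem}

\begin{proof}
Take $\alpha$ as in (D1). The $\Pi$-module $\Pi/\Pi_{>r}$ is finite dimensional. Replacing $\alpha$ by a multiple, we may assume that $\alpha$ is at least the dimension vector of this module in each coordinate, and that $\alpha_i\geq 2$ and $(\alpha,\epsilon_i)\leq-4$ for all $i$. By (D2), (D3) and Lemma \ref{lemA:root}, the variety $\mathcal{M}$ of $\Pi$-modules of dimension vector $\alpha$ is irreducible.

Let $\mathcal{M}^\circ\subseteq\mathcal{M}$ consist of the modules $M$ with $\End_A(M)=k$. It is open by (D2). It is non-empty, since any $A$-module becomes a $\Pi$-module on which $\Pi_{>0}$ acts by zero. So it is dense.

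For $M\in\mathcal{M}^\circ$, multiplication by $z$ is the composite
$$M\longrightarrow\Pi_r\otimes_AM\longrightarrow M,$$
where the first map sends $x$ to $z\otimes x$ and the second is the action. Both maps are $A$-linear, so the composite is a scalar. If this scalar were nonzero, $M$ would be a direct summand of the indecomposable module $\Pi_r\otimes_AM$. Then $M$ would be periodic, which is impossible. Thus $z$ annihilates all modules in $\mathcal{M}^\circ$, and hence all modules in $\mathcal{M}$.

One point of $\mathcal{M}$ is the direct sum of $\Pi/\Pi_{>r}$ and some simple modules concentrated at vertices. Applying $z$ to the class of $1$, we conclude that $z=0$.
\end{proof}

\subsection{The structure of the algebra}

We put $V_m=\HS^{1,m}$.

\begin{lem}\label{lem:wild}
We have $\HS(A)=k\oplus\bigoplus_{m\in\ZZ}V_m\oplus kz$, where $z$ spans $\HS^{2,2}$. For $m\leq 0$, the automorphism $c$ of $V_m$ has order dividing $1-m$, and
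$$\tr(c^a\mid V_m)=\tr\Phi^{\gcd(a,1-m)}+\delta_{m,0}.$$
\end{lem}

\begin{proof}
Let $m=-r\leq 0$. The bimodule $A$ has projective dimension at most one, so $\HS^{i,m}=\Ext^i_{A^e}(A,\Pi_r)$ vanishes for $i\neq 0,1$. The space $\HS^{0,m}$ is the centralizer of $A$ in $\Pi_r$. It is $k$ for $r=0$, and zero for $r>0$ by Lemma \ref{lem:centralizer}. The twist $m=1$ is covered by Proposition \ref{prop:twist-one}, and the twists $m\geq 2$ follow by the duality of Proposition \ref{prop:frob}. The assertions on $c$ follow from Propositions \ref{prop:period} and \ref{prop:char}.
\end{proof}

\begin{prop}\label{prop:wild}
Let $A$ and $A'$ be path algebras of connected acyclic wild quivers. Then $\HS(A)\simeq\HS(A')$ if and only if $\Phi_A$ and $\Phi_{A'}$ are similar over $\mathbb{Q}$.
\end{prop}

\begin{proof}
One direction is Proposition \ref{prop:twist-one}. Assume that the Coxeter transformations are similar, and use primes for the data of $A'$. Normalize $z$ by $\varepsilon(z)=1$. By Lemma \ref{lem:wild}, the only nonzero products of elements of positive cohomological degree are
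$$g\cdot f=b(g,f)z\quad\mbox{for } g\in V_{2-m} \mbox{ and } f\in V_m.$$
So it suffices to find isomorphisms $\varphi_m\colon V_m\rightarrow V'_m$, for all $m\in\ZZ$, that preserve the pairings $b$.

For $m\leq 0$, the spaces $V_m$ and $V'_m$ are representations of a finite cyclic group generated by the conjugation. They have the same character by Lemma \ref{lem:wild}. Choose an isomorphism $\varphi_m$ with $c'\varphi_m=\varphi_mc$. Then define $\varphi_{2-m}$ by
$$b'(\varphi_{2-m}(g),\varphi_m(f))=b(g,f)\quad\mbox{for all } g\in V_{2-m} \mbox{ and } f\in V_m.$$
By (\ref{equ:nak}), we have $b(f,g)=-b(g,c^{-1}(f))$, and similarly for $b'$. Hence the pairing in the opposite order is preserved as well.

It remains to treat $m=1$. By (\ref{equ:nak}) and Proposition \ref{prop:twist-one}, the forms $b$ on $V_1$ and $b'$ on $V_1'$ are non-degenerate with similar asymmetries. Lemma \ref{lemA:form} gives an isometry $\varphi_1$.
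\end{proof}

\section{The classification}

In this section, we finish the proof of Theorem B and give an example.

\vskip 5pt

\noindent \emph{Proof of Theorem B.}\quad Each of the three conditions is sufficient, by the derived invariance of $\HS$ and Propositions \ref{prop:tubular} and \ref{prop:wild}.

Conversely, assume that $\HS(A)\simeq\HS(B)$. By Proposition \ref{prop:twist-one}, the Coxeter transformations are similar. The path algebra of a Euclidean quiver is derived equivalent to a canonical algebra \cite{GL}. So by \cite{Hap01}, we may assume that each of $A$ and $B$ is of one of the following three kinds, which the eigenvalues of $\Phi$ distinguish.
\begin{enumerate}
\item[(a)] The path algebra of a Dynkin quiver. All eigenvalues are roots of unity different from $1$.
\item[(b)] A canonical algebra. By (\ref{equ:coxpol}), all eigenvalues are roots of unity, and $1$ occurs.
\item[(c)] The path algebra of a wild quiver. The spectral radius is greater than $1$; see \cite{Rin94}.
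\end{enumerate}
Therefore $A$ and $B$ are of the same kind.

In case (a), the order of $\Phi$ is the Coxeter number. A simply laced Dynkin diagram is determined by its rank and its Coxeter number, and all its orientations give derived equivalent algebras. So condition (1) holds. In case (b), Proposition \ref{prop:can} gives condition (1) or (2). In case (c), condition (3) holds. \hfill $\square$

\begin{exm}\label{exm:wild}
For $a,b\geq 1$, let $Q_{a,b}$ be the quiver with three vertices, with $a$ arrows from the first vertex to the second and $b$ arrows from the second to the third. It is wild if $a^2+b^2>4$. The characteristic polynomial of its Coxeter transformation is
$$(x+1)(x^2-(a^2+b^2-2)x+1),$$
whose roots are simple in the wild case. By Proposition \ref{prop:wild}, the algebra $\HS(kQ_{a,b})$ then depends only on $a^2+b^2$.

On the other hand, derived equivalent path algebras have the same underlying graph; see \cite{Hap88}. So $kQ_{1,7}$ and $kQ_{5,5}$ are not derived equivalent, although their twisted cohomology algebras are isomorphic. More generally, $5^{2n+1}$ is a sum of two positive squares in $n+1$ ways, up to order. This gives $n+1$ derived equivalence classes with the same invariant. \hfill $\square$
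\end{exm}

\begin{appendix}

\section{Two elementary lemmas}

We prove the two auxiliary statements used in Sections 5 and 6. Both are essentially known.

The \emph{asymmetry} of a non-degenerate bilinear form $b$ on a finite dimensional space $V$ is the automorphism $s$ with $b(x,y)=b(y,sx)$ for all $x,y\in V$. For the general theory, see \cite{Rie}.

\begin{lem}\label{lemA:form}
Over an algebraically closed field of characteristic different from two, non-degenerate bilinear forms with similar asymmetries are isometric.
\end{lem}

\begin{proof}
We may assume that $b$ and $b'$ are defined on the same space and have the same asymmetry $s$. Write $b'(x,y)=b(x,hy)$ with $h$ invertible. Then
$$b(hy,sx)=b(x,hy)=b'(x,y)=b'(y,sx)=b(y,hsx).$$
Since $s$ is bijective, we have $b(hy,x)=b(y,hx)$ for all $x$ and $y$. The same identity then holds for every polynomial in $h$. By the assumption on the field, some polynomial $q$ in $h$ satisfies $q^2=h$. Thus $b(qx,qy)=b(x,hy)=b'(x,y)$.
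\end{proof}

The identity in the next proof is due to \cite{Kac}. We use the notation of Section 6.

\begin{lem}\label{lemA:root}
Assume that $\alpha_i\geq 2$ and $(\alpha,\epsilon_i)\leq-4$ for all $i$. Let $\alpha=\beta_1+\cdots+\beta_s$, where $s\geq 2$ and the $\beta_j$ are nonzero vectors with non-negative integer coordinates. Then $p(\alpha)>\sum_jp(\beta_j)$.
\end{lem}

\begin{proof}
Let $\beta$ be one of the summands, and let $x_i\in[0,1]$ be its $i$-th coordinate divided by $\alpha_i$. Expanding both sides shows that
$$(\beta,\alpha-\beta)=\sum_i(\alpha,\epsilon_i)\,\alpha_i\,x_i(1-x_i)+\sum_{i<j}(\epsilon_i,\epsilon_j)\,\alpha_i\alpha_j\,(x_i-x_j)^2.$$
All terms on the right are non-positive. If $0<x_i<1$ for some $i$, then $\alpha_ix_i(1-x_i)\geq(\alpha_i-1)/\alpha_i\geq\frac12$, so the first sum is at most $-2$. Otherwise, the $x_i$ take exactly the two values $0$ and $1$. As $Q$ is connected, some edge joins vertices with different values, so the second sum is at most $-4$. In either case, $(\beta,\alpha-\beta)\leq-2$. It follows that
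$$p(\alpha)-\sum_jp(\beta_j)=1-s-\frac12\sum_j(\beta_j,\alpha-\beta_j)\geq 1. \qedhere$$
\end{proof}

\end{appendix}

\end{document}
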